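\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\rR}{\mathbb R}
\newcommand{\rT}{\mathbb T}
\newcommand{\rZ}{\mathbb Z}
\newcommand{\Id}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Conservative weak solutions for Euler-Korteweg]
{Global conservative weak solutions of the Euler-Korteweg system\\
with nonmonotone and cold pressure}
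\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Euler-Korteweg system on $\rT^d$, $d\ge3$, with constant capillarity and a nonmonotone
pressure containing an arbitrarily small cold part. For every $H^1$ initial density bounded above and
below, and for almost every $L^2$ initial velocity in the sense of prevalence, we construct infinitely
many global weak solutions that conserve energy and are continuous in the energy space. For every datum
of finite energy we construct a global weak solution that conserves energy except for an arbitrarily
small excess on an arbitrarily short initial interval. The data may be large, and no defect measures appear.
\end{abstract}

\maketitle

\section{Introduction}

Inviscid liquid-vapor flows with diffuse interfaces are commonly modeled by the Euler-Korteweg system
\cite{DS85}. With a constant capillarity coefficient $\kappa>0$, the density $\rho$ and the momentum
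$m=\rho u$ satisfy
\begin{equation}\label{eq:EK}
\begin{split}
 \del_t\rho+\dv m&=0,\\
 \del_t m+\dv\frac{m\otimes m}{\rho}&=-\rho\nabla\big(h'(\rho)-\kappa\Delta\rho\big)=\dv S .
\end{split}
\end{equation}
Here $h$ is the internal energy density, and the Korteweg stress and the pressure are
\begin{equation}
 S=\Big(-p(\rho)-\frac\kappa2|\nabla\rho|^2+\frac\kappa2\Delta(\rho^2)\Big)\Id-\kappa\nabla\rho\otimes\nabla\rho,
 \qquad p=\rho h'-h .
\end{equation}
Smooth solutions $U=(\rho,m)$ on the torus $\rT^d=\rR^d/\rZ^d$ conserve the energy
\begin{equation}
 E(U)=\int_{\rT^d}\frac{|m|^2}{2\rho}+h(\rho)+\frac\kappa2|\nabla\rho|^2\,dx .
\end{equation}

Giesselmann and Tzavaras \cite{GT}, building on \cite{GLT}, proved weak-strong uniqueness for
\eqref{eq:EK} with non-convex $h$, and studied its large friction and vanishing capillarity limits.
Their theorems concern weak solutions that conserve or dissipate $E$, and they point out that the
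existence of global weak solutions is open. This paper addresses that problem.

Smooth solutions exist locally in time \cite{BDD07}, and globally for small irrotational data in
$\rR^d$, $d\ge3$ \cite{AH17}. For the quantum capillarity $\kappa\sim1/\rho$, weak solutions can be
obtained from the Schr\"odinger equation \cite{AM09}. For constant $\kappa$ and general data there are
measure-valued and energy-variational solutions \cite{ELS26,ELW26}, which satisfy the momentum equation
up to a defect. The closest result to ours is due to Donatelli, Feireisl and Marcati \cite{DFM15}. They
obtain global weak solutions for regular data at the price of an initial jump of the energy, and
dissipative solutions for particular data, produced by convex integration. Without capillarity,
admissible solutions are known for dense sets of data \cite{CVY21,BM26}. For the incompressible Euler
equations, Demmel and Wiedemann \cite{DW26} recently obtained them for all data. Their proof takes
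convex combinations of subsolutions, which the term $\nabla\Delta(\rho^2)$ in \eqref{eq:EK} does not permit.

We take $d\ge3$ and
\begin{equation}\label{eq:h}
 h(\rho)=c\rho^\gamma+c_0\rho^{-\alpha}+e(\rho),\qquad c,c_0>0,\quad\gamma>1,\quad\alpha>2,\quad e\in C_c^\infty(0,\infty).
\end{equation}
This is the non-convex energy of \cite{GT} with an additional cold part $c_0\rho^{-\alpha}$, of the
kind used in the existence theory of viscous fluids \cite{BD07}. The constant $c_0$ may be arbitrarily small.

Our main result is that \emph{global conservative weak solutions exist for almost all data}. We find a
continuous vector field $z$ with the following property. If $\rho_0\in H^1$ is bounded above and below
and $u_0\in L^2$ is arbitrary, then for all $s\in\rR$ outside a set of Hausdorff dimension zero, the datum with
density $\rho_0$ and velocity $u_0+sz$ has infinitely many global conservative weak solutions
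(Theorems \ref{thm:rough} and \ref{thm:ae}). They are continuous in the energy space on $[0,\infty)$, and
their density is smooth and positive for $t>0$.

Our second result concerns \emph{every} datum $U_0$ of finite energy (Theorem \ref{thm:all}). It gives,
for each $\eps>0$, a global weak solution, continuous in the energy space, whose energy never exceeds
$E(U_0)+\eps$ and equals $E(U_0)$ for $t\ge\eps$. Thus the initial jump in \cite{DFM15} can be avoided.

These results do not settle the existence problem completely. The exceptional set in the first result
contains all smooth data, and for data in this set we do not know whether the excess $\eps$ can be removed.
The cases $c_0=0$ and $d=2$ also remain open, and we make no claim about the local energy inequality.

The proof rests on three observations. First, averaging a Galerkin solution over small Galilean boosts
smooths it, and the stress error is controlled in $L^1$ by the energy lost in the average. We restart
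whenever this loss reaches a threshold. Restarting is used in \cite{FJL25} to make defect measures small, and
mollification at a scale growing linearly in time appears in \cite{DW26}. Second, the stress error has
no sign, whereas velocity oscillations generate only positive stresses and, in a compressible fluid, there
is no free pressure to make up the difference. We supply the missing tension by thin filaments of low
density. They have small capacity, as in \cite{CM97}, and are arranged like the Mikado flows of
\cite{DS17}. This is where $d\ge3$ and $c_0>0$ are essential. Third, if the datum has enough energy at
high frequencies, the approximate solutions lose it at once. The energy set free pays for the filaments and
for a convex integration in the manner of De Lellis and Sz\'ekelyhidi \cite{DLS10}.

Section \ref{sec:def} fixes the notions of solution. Approximate solutions are constructed in section
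\ref{sec:avg}, and the filaments in section \ref{sec:fil}. Section \ref{sec:ci} turns approximate solutions
into exact ones. Arbitrary data are treated in section \ref{sec:all}, and the main result is proved in
section \ref{sec:ae}.

\section{Weak and approximate solutions}\label{sec:def}

Integrals without a domain are over $\rT^d$, and $\|\cdot\|_r$ is the $L^r(\rT^d)$ norm. We write $Du$ for the
symmetric gradient, $\ee_i$ for the coordinate vectors, $P_N$ for the projection onto the Fourier modes
$|k|\le N$, and $\|\cdot\|_*$ for the norm of $H^{-d-4}(\rT^d)$. The momentum flux is
\begin{equation}\label{eq:F}
\begin{split}
 F(U)&=\frac{m\otimes m}\rho-S=Q(U)-\frac\kappa2\Delta(\rho^2)\Id,\\
 Q(U)&=\frac{m\otimes m}\rho+\Big(p(\rho)+\frac\kappa2|\nabla\rho|^2\Big)\Id+\kappa\nabla\rho\otimes\nabla\rho .
\end{split}
\end{equation}

A \emph{state} is a pair $U=(\rho,m)$ with $\rho\in H^1$, $\rho>0$ a.e.\ and $E(U)<\infty$. Let $X_K$ be the
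set of states with $E\le K$. On $X_K$ the quantities $m$, $\rho^2$, $Q(U)$ are bounded in $L^1$, and
$\int\rho$ is bounded below. Constants denoted $C_K$ depend only on $K,d,\kappa,h$. States converge
\emph{strongly} if $\rho$ converges in $H^1\cap L^\gamma$, $\rho^{-\alpha}$ in $L^1$, and $m/\sqrt\rho$ in
$L^2$. In that case $m$, $\rho^2$, $Q(U)$ and the energy density converge in $L^1$.

\begin{lemma}\label{lem:states}
The set $X_K$ is compact for $\|\cdot\|_*$. If $U_n\to U$ in $(X_K,\|\cdot\|_*)$, then $\rho_n\to\rho$ in $L^2$
and $E(U)\le\liminf E(U_n)$. If moreover $\limsup E(U_n)\le E(U)$, the convergence is strong.
\end{lemma}

\begin{proof}
Any sequence in $X_K$ has a subsequence along which $\rho_n\to\rho$ in $L^2$, a.e., and weakly in
$H^1\cap L^\gamma$, while $m_n/\sqrt{\rho_n}\rightharpoonup\Lambda$ in $L^2$. Then
$m_n\rightharpoonup\sqrt\rho\,\Lambda$ in $L^1$ and $\int e(\rho_n)\to\int e(\rho)$. The other four terms of $E$ are
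lower semicontinuous, so each of them converges if their sum does. Uniform convexity, and Scheff\'e's
lemma for $\rho_n^{-\alpha}$, then give strong convergence.
\end{proof}

\begin{definition}\label{def:weak}
A \emph{global weak solution} with datum $U_0$ is a strongly continuous family of states $U(t)$, $t\ge0$,
with $U(0)=U_0$, which satisfies \eqref{eq:EK} in distributions on $(0,\infty)\times\rT^d$. It is
\emph{dissipative} if $E(U(t))$ is non-increasing, and \emph{conservative} if $E(U(t))$ is constant.
\end{definition}

\begin{remark}[Relation to \cite{GT}]\label{rem:ws}
In \cite{GT} it is also required that $S\in L^1_{loc}((0,\infty)\times\rT^d)$. This holds whenever the density is
smooth and positive for $t>0$, as it is in our theorems. The proof of weak-strong uniqueness in
\cite[Sec.~3]{GT} extends to \eqref{eq:h}, because the cold part is convex and its pressure is a constant
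multiple of its energy. We use this fact only in remarks.
\end{remark}

\begin{definition}
An \emph{approximate solution} on an interval $I$ is a pair $(U,R)$, with $\rho>0$ and $R$ a symmetric
matrix field, such that
\begin{equation}\label{eq:app}
 \del_t\rho+\dv m=0,\qquad\del_t m+\dv\big(F(U)+R\big)=0 .
\end{equation}
We require $U$ to be continuous, and $I$ to be a locally finite union of compact intervals $I'$ such that $U$ and $R$ are
smooth on $I'\times\rT^d$. The field $R$ may jump at the junctions of these intervals.
\end{definition}

Approximate solutions preserve $\int\rho$ and $\int m$. If $U(t)\in X_K$ and $\|R(t)\|_1\le1$ on $I$, then
\begin{equation}\label{eq:lip}
 \|U(t)-U(s)\|_*\le C_K|t-s| .
\end{equation}

We need two standard tools. For a vector field $f$ with mean zero, let $g=\Delta^{-1}f$ and
$\cR f=2Dg-(\dv g)\Id$. Then $\cR f$ is symmetric, has mean zero, and $\dv\cR f=f$. Next, Korn's inequality in
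$L^{2d}$ and Morrey's embedding give, for continuous periodic $u$ and any ball $B$ of radius $\ell$,
\begin{equation}\label{eq:korn}
 [u]_{C^{1/2}}\le C\|Du\|_\infty,\qquad\min_{w\in\mathcal G}\|u-w\|_{L^\infty(B)}\le C\ell\|Du\|_\infty .
\end{equation}
Here $\mathcal G$ is the space of rigid motions $y\mapsto b+\Omega y$, $\Omega^T=-\Omega$. In particular,
\begin{equation}\label{eq:mean}
 \|u-\bar u\|_\infty\le C\|Du\|_\infty,\qquad \bar u=\textstyle\int\rho u\big/\int\rho .
\end{equation}

\section{Galilean averaging}\label{sec:avg}

Here we construct approximate solutions whose error $R$ is small in $L^1$ at every time. We start from the usual
Galerkin scheme for compressible flow, see \cite{FNP01}, with a viscous stress of bounded $L^1$ norm.

\begin{lemma}\label{lem:gal}
Let $W=(\rho_W,m_W)$ be smooth with $\rho_W>0$, let $N\ge1$ and $\nu,v\in(0,1]$. There are smooth fields
$V=(\rho,\rho u)$ and $\Sigma=\Sigma^T$ on $[0,1]\times\rT^d$, with $\rho>0$ and $\|\Sigma(t)\|_1\le\nu$, such that
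$\rho(0)=\rho_W$, $P_N(\rho u)(0)=P_Nm_W$, and
\begin{gather}
 \del_t\rho+\dv(\rho u)=0,\qquad P_N\big[\del_t(\rho u)+\dv(F(V)-\Sigma)\big]=0,\label{eq:gal}\\
 E(V(t))+\frac\nu2\int_0^t\|Du\|_\infty\,ds\le E(W)+v.\label{eq:galE}
\end{gather}
\end{lemma}

\begin{proof}
We seek $u(t)$ in the range of $P_N$. Fix an even integer $r$ such that $\|Du\|_r\ge\frac12\|Du\|_\infty$ on this
finite-dimensional space, and set
\[
 \Sigma=\nu\big(v^r+\|Du\|_r^r\big)^{\frac1r-1}|Du|^{r-2}Du .
\]
This depends smoothly on $u$, and satisfies $\|\Sigma\|_1\le\nu$ and $\int\Sigma:Du\ge\nu(\|Du\|_r-v)$.
Given $u$, the continuity equation is solved by characteristics. Its solution is positive and depends on $u$ in a
locally Lipschitz way in every $C^k$. Since $u\mapsto P_N(\rho u)$ is invertible, the contraction principle gives a
local smooth solution of \eqref{eq:gal}.

Testing with $u$ yields $\frac d{dt}E(V)=-\int\Sigma:Du$. Moreover $E(V(0))\le E(W)$, because $u(0)$ is an orthogonal
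projection of $m_W/\rho_W$ in $L^2(\rho_W\,dx)$. This proves \eqref{eq:galE}. As $E\ge-\|e\|_\infty$, that estimate bounds
$\int\|\dv u\|_\infty\,ds$. Hence $\rho$ stays bounded below, $u$ stays bounded, and the solution extends to $[0,1]$.
\end{proof}

Fix an even, strictly positive Schwartz function $\eta$ on $\rR^d$ with integral one and with $\hat\eta(\xi)=0$ for
$|\xi|\ge1$. One may take $\eta=g^2*g^2$ with $g$ real, even and band-limited. For a state $V=(\rho,m)$ and
$\ell,v>0$, define the boosted states and their average by
\begin{equation}
 V_y(x)=(\rho,\,m+vy\rho)(x-\ell y),\qquad \cA_{\ell,v}V=\langle V_y\rangle:=\int_{\rR^d}V_y\,\eta(y)\,dy .
\end{equation}
The linear operator $\cA_{\ell,v}$ acts on each Fourier mode separately, preserves means, and annihilates the modes
$|k|\ge1/\ell$. The density of $\cA_{\ell,v}V$ is at least $c(\ell)\int\rho$, with $c(\ell)$ positive and continuous.
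Thus $\cA_{\ell,v}V$ belongs to the set $\cP$ of trigonometric polynomial states with strictly positive density.

\begin{lemma}\label{lem:avg}
Let $V\in X_K$, $0<\ell\le2v\le2$ and $U=\cA_{\ell,v}V$. Then $E(U)\le E(V)+C_Kv$. If $V$ is smooth with positive density, then
\begin{equation}\label{eq:comm}
 \big\|\langle F(V_y)\rangle-F(U)\big\|_1\le C_K\big((E(V)-E(U))_++v\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $U=(\bar\rho,\bar m)$. The functional $E_c=E-\int e(\rho)$ is a sum of four convex terms, so
$\sigma=\langle E_c(V_y)\rangle-E_c(U)$ is a sum of four nonnegative Jensen gaps, and $\sigma\le C_K$. We have
\begin{equation}\label{eq:rho1}
 \|\rho_y-\bar\rho\|_2\le C_K(1+|y|)\ell .
\end{equation}
Since $e$ is Lipschitz and $\langle E(V_y)\rangle=E(V)+\frac12v^2\langle|y|^2\rangle\int\rho$, it follows that
$|E(V)-E(U)-\sigma|\le C_Kv$. This proves the first claim.

In $\langle Q(V_y)\rangle-Q(U)$, the contributions of $m\otimes m/\rho$, $\nabla\rho\otimes\nabla\rho$, $|\nabla\rho|^2$,
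$\rho^\gamma$ and $\rho^{-\alpha}$ are semidefinite. The integral of each trace is a fixed multiple of one of the four gaps.
The function $\rho e'-e$ is Lipschitz. Hence $\|\langle Q(V_y)\rangle-Q(U)\|_1\le C_K(\sigma+v)$.

It remains to treat $\Delta(\rho^2)$. We have
$\frac12\nabla(\langle\rho_y^2\rangle-\bar\rho^2)=\langle(\rho_y-\bar\rho)(\nabla\rho_y-\nabla\bar\rho)\rangle$.
Write this average as an integral in $x'=x-\ell y$ and take the divergence. The terms in which $\bar\rho$ or
$\nabla\bar\rho$ is differentiated vanish, so
\begin{equation}\label{eq:var}
 \tfrac12\Delta\big(\langle\rho_y^2\rangle-\bar\rho^2\big)
 =\frac1\ell\int_{\rR^d}(\rho_y-\bar\rho)(\nabla\rho_y-\nabla\bar\rho)\cdot\nabla\eta(y)\,dy .
\end{equation}
Now $|\exp(-2\pi i\xi\cdot y)-\hat\eta(\xi)|^2\le C(1+|y|)^2\min(1,|\xi|^2)\le C(1+|y|)^2(1-\hat\eta(\xi)^2)$.
By Plancherel's theorem,
\[
 \|\nabla\rho_y-\nabla\bar\rho\|_2^2\le C(1+|y|)^2\big(\|\nabla\rho\|_2^2-\|\nabla\bar\rho\|_2^2\big)\le C(1+|y|)^2\sigma .
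\]
With \eqref{eq:rho1}, this bounds the $L^1$ norm of \eqref{eq:var} by $C_K\sqrt\sigma$, and \eqref{eq:comm} follows.
\end{proof}

Fix $K$ and $\delta\in(0,1]$. Let $\theta=c_K\delta^2$, with $c_K\in(0,1]$ chosen below, and let $0<v\le\theta$.
Let $W\in\cP\cap X_K$ have degree $n$. On pairs of degree at most $n$, the operator $\cA_{\ell,v}$ tends to the identity
as $\ell\to0$. So we can choose $\ell_0\in(0,v]$ and $\tilde W\in\cP$ with
\begin{equation}\label{eq:deconv}
 \cA_{\ell_0,v}\tilde W=W,\qquad E(\tilde W)\le E(W)+v,\qquad\|\tilde W-W\|_*\le(1+n)^{-1}.
\end{equation}
Let $V,\Sigma$ be given by Lemma \ref{lem:gal} with datum $\tilde W$, $\nu=\delta/2$ and $N\ge\max(n,1/\ell_0)$.
With $\ell(t)=\ell_0+vt$, set
\begin{equation}
 U(t)=\cA_{\ell(t),v}V(t),\qquad R=\langle F(V_y)\rangle-F(U)-\langle\Sigma(t,x-\ell(t)y)\rangle .
\end{equation}
Each $V_y$ is a Galilean transform of $V$, with velocity $vy$. It therefore solves the continuity equation, and its
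residual in the viscous momentum equation is a translate of the bracket in \eqref{eq:gal}. That bracket contains only modes
$|k|>N\ge1/\ell(t)$, so its average vanishes. Thus $(U,R)$ is a smooth approximate solution on $[0,1]$ with $U(0)=W$.
Lemmas \ref{lem:gal} and \ref{lem:avg} give
\begin{gather}
 E(U(t))+\frac\delta4\int_0^t\|Du\|_\infty\,ds\le E(W)+C_Kv,\label{eq:leg}\\
 \|R(t)\|_1\le\frac\delta2+C_K\big((E(W)-E(U(t)))_++v\big)^{1/2}.\notag
\end{gather}
If $c_K$ is small, then $\|R(t)\|_1\le\delta$ as long as $E(U(t))\ge E(W)-\theta$.

At the first time when $E(U(t))=E(W)-\theta$, we stop and repeat the construction from $U(t)\in\cP\cap X_K$. We call the
successive pieces \emph{legs}. Since $E$ is bounded below, time $1$ is reached after at most $C_K\delta^{-2}$ legs.
The resulting approximate solution on $[0,1]$ is called a \emph{$(K,\delta,v)$-flow} starting at $W$.

\begin{proposition}\label{prop:flow}
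The $(K,\delta,v)$-flows have the following properties.
\begin{itemize}
\item[(i)] $U(t)\in\cP$ and $\|R(t)\|_1\le\delta$. If a leg starts at time $s$, then $E(U(t))\le E(U(s))+C_Kv$ for all $t\ge s$.
\item[(ii)] If $\int m=0$, then $E(U(t))+C_K^{-1}\delta\int_0^t\|m\|_1\,ds\le E(U(0))+C_K\delta^{-2}v$.
\item[(iii)] Given a sequence of $(K,\delta,v)$-flows and $\tau\in(0,1]$, there is a compact interval $J\subset(0,\tau)$ of
positive length on which a subsequence converges in $C(J;C^k)$ for every $k$. The limit has positive density.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:leg}, since the energies at which the legs start decrease. For (ii), \eqref{eq:mean} gives
$\|m\|_1\le C_K(\|Du\|_\infty+v)$ on each leg, and we sum \eqref{eq:leg} over the legs. For (iii), pass to a subsequence for
which the number of legs is constant and their starting times converge. Choose $J$ avoiding the limits. On $J$ the scale
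$\ell$ is then bounded below, so the degrees are bounded and the densities are bounded below. We conclude by
\eqref{eq:lip} and the Arzel\`a-Ascoli theorem.
\end{proof}

\section{Tension from filaments of low density}\label{sec:fil}

The aim of this section is to make the error $R$ positive definite, at an energy cost proportional to $\|R\|_1$.
We first show that forces which are small in $L^1$ are harmless.

\begin{lemma}\label{lem:psd}
Let $f$ be a continuous vector field with mean zero. There is a continuous symmetric $G\ge0$ with $\dv G=f$ and
$\int\tr G\le C(d)\|f\|_1$. If $f$ depends continuously on time, so does $G$.
\end{lemma}

\begin{proof}
It suffices to treat $f=\phi\,\ee_1$. Let $\phi_k$ and $b_k$ be the averages of $\phi$ and $|\phi|$ over $x_1,\dots,x_k$,
so that $\phi_0=\phi$ and $\phi_d=0$. The function $H_k=\int_0^{x_k}(\phi_{k-1}-\phi_k)\,dx_k$ is periodic and independent of
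$x_1,\dots,x_{k-1}$, and $|H_k|\le2b_k$. Take
\[
 G=(H_1+2b_1)\,\ee_1\otimes\ee_1+\sum_{k=2}^d\big[H_k(\ee_1\otimes\ee_k+\ee_k\otimes\ee_1)+2b_k(\ee_1\otimes\ee_1+\ee_k\otimes\ee_k)\big].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fil}
There is a constant $C_1=C_1(d,\alpha)$ with the following property. Let $I$ be an open interval, $U$ smooth on $I\times\rT^d$ with
$\rho>0$, $0\le\Pi\in C_c^\infty(I\times\rT^d)$, $1\le i\le d$ and $\eps>0$. Then there are a smooth $U'$ with $\rho'>0$ and a
continuous symmetric field $G\ge\Pi\,\ee_i\otimes\ee_i$ such that $U'-U$ and $G$ have compact support in $I\times\rT^d$,
\begin{equation}\label{eq:fil}
 \del_t(\rho'-\rho)+\dv(m'-m)=0,\qquad\del_t(m'-m)+\dv\big(F(U')-F(U)+G\big)=0,
\end{equation}
and at every time
\begin{equation}\label{eq:filE}
 \|U'-U\|_*\le\eps,\qquad E(U')+\frac12\int\tr G\le E(U)+C_1\|\Pi\|_1+\eps .
\end{equation}
\end{proposition}

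\begin{proof}
We may take $i=3$. Write $x=(y,z)$ with $y=(x_1,x_2)$. Fix $\chi\in C_c^\infty(I;[0,1])$ equal to one on the time support of
$\Pi$. All estimates below are uniform on a compact neighborhood of $\supp\chi$. We use a large integer $\lambda$ and then a small radius $a$.

\emph{Step 1: moving the stress to thin tubes.}
Let $\vartheta$ be smooth and $1/\lambda$-periodic on $\rR$, with mean one, $0\le\vartheta\le2/(\lambda a)$, and support within distance
$a/2$ of $\lambda^{-1}\rZ$. Let $\Xi$ be periodic with $\Xi''=\vartheta-1$ and $|\Xi|+|\Xi'|\le C/\lambda$. For $k=1,2$ and any function $\Phi$, the Airy stress
\[
 B_k[\Phi]=\del_3^2\Phi\;\ee_k\otimes\ee_k-\del_k\del_3\Phi\,(\ee_k\otimes\ee_3+\ee_3\otimes\ee_k)+\del_k^2\Phi\;\ee_3\otimes\ee_3
\]
is divergence free. Hence so is
\[
 G_0=\frac{C_\Pi}\lambda\Big(\Id+\vartheta(x_2)(\ee_1\otimes\ee_1+\ee_3\otimes\ee_3)\Big)-B_2[\Pi\,\Xi(x_2)]-\vartheta(x_2)B_1[\Pi\,\Xi(x_1)].
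\]
The last two terms have mean zero, and $B_k[\Pi\,\Xi(x_k)]=\Pi(\vartheta(x_k)-1)\ee_3\otimes\ee_3+O(1/\lambda)$, with the error in the
$(k,3)$ block. So, with constants $C_\Pi$ depending on $\Pi$ but not on $\lambda$ or $a$,
\begin{equation}\label{eq:G0}
 G_0\ge\Pi\big(1-\vartheta(x_1)\vartheta(x_2)\big)\ee_3\otimes\ee_3,\qquad\int\tr G_0\le C_\Pi/\lambda .
\end{equation}
The product $\vartheta(x_1)\vartheta(x_2)$ is supported in the tubes $|y-y_j|\le a$ around the $\lambda^2$ points $y_j$ of
$\lambda^{-1}\rZ^2/\rZ^2$. From now on $\lambda$ is fixed and $a\to0$. The positive constants $C,c'$ may depend on everything but $a$.

\emph{Step 2: the filaments.}
Let $\Gamma$ be smooth, radial and superharmonic on $\rR^2$, constant for $|y|\le1$ and equal to $-\log|y|$ for $|y|\ge2$. Put
\[
 \Gamma_a(y)=\Gamma(y/a)-\log a,\qquad\beta=-\Delta\Gamma_a\ge0,\qquad q=1/\Gamma_a(0)\sim1/|\log a| .
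\]
Then $\beta$ is supported in $a\le|y|\le2a$, and $\beta+a|\nabla\beta|\le Ca^{-2}$. Let $g$ be smooth and radial, with integral zero and
support in $|y|<1/(2\lambda)$, such that $g=q\Gamma_a$ for $|y|\le1/(4\lambda)$ and $g=O(q)$ in $C^3$ elsewhere. Let $\zeta$ be the
compactly supported radial vector field with $\dv_y\zeta=g$. Then
\begin{equation}\label{eq:g}
 g\le1,\qquad|\zeta|\le Cq,\qquad|g|+|\nabla g|+|\nabla\zeta|\le\frac{Cq}{|y|},\qquad\int_{\rR^2}|\nabla g|^2\le Cq .
\end{equation}
With $c_1=(1+\alpha)c_0$, the cold pressure is $-c_1\rho^{-\alpha}$. Define the core densities $\mu_j(t,z)$ by
\begin{equation}\label{eq:mu}
 \frac{c_1}2(2\mu_j)^{-\alpha}=\frac4{\lambda^2a^2}\Big(\Pi(t,y_j,z)+\frac1\lambda\Big).
\end{equation}
Each $\mu_j$ is $a^{2/\alpha}$ times a fixed smooth positive function. In particular $\mu_j\gg a$, because $\alpha>2$. Set
\[
 A_j=\chi(t)\big(\rho(t,y_j,z)-\mu_j\big)\ge0,\qquad\rho'=\rho-\sum_jA_j\,g(y-y_j),\qquad m'=m+\sum_j\del_tA_j\,\zeta(y-y_j).
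\]
The first equation of \eqref{eq:fil} holds, $U'$ is bounded, and $\|U'-U\|_*\to0$.

The perturbations have disjoint supports. We study one of them, take $y_j=0$ and drop the index. We claim that
\begin{equation}\label{eq:low}
 \rho'\ge\mu/2\ \ \text{for }|y|\le2a,\qquad\rho'\ge c'q\ \ \text{for }2a\le|y|\le\sqrt a,\qquad\rho'\ge c'\ \ \text{for }|y|\ge\sqrt a .
\end{equation}
In the first region $\rho'\ge\rho-A\ge\mu-Ca$. In the other two we use $\rho'\ge\rho(1-g_+)-C|y|g_+$. In the second region
$1-g\ge(\Gamma(0)+\log2)q\gg\sqrt a$, and in the third $g\le2/3$ and $|y||g|\le Cq$. This proves \eqref{eq:low}. Moreover,
\begin{equation}\label{eq:up}
 \rho'\le\mu+Ca\le2\mu\qquad\text{if }|y|\le a\text{ and }\chi(t)=1 .
\end{equation}
By \eqref{eq:mu} and \eqref{eq:low}, and by comparing a Riemann sum with its integral,
\begin{equation}\label{eq:T}
 T(t):=\sum_j\int_{|y-y_j|\le2a}c_1(\rho')^{-\alpha}\,dx\le C(\alpha)\big(\|\Pi(t)\|_1+C_\Pi/\lambda\big).
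\end{equation}
The kinetic energy in $|y|\le2a$ is $O(a^{2-2/\alpha})$. The kinetic and internal energies in $2a\le|y|\le\sqrt a$ are
$O(aq^{-\alpha})$. Together with \eqref{eq:g}, this gives
\begin{equation}\label{eq:Ep}
 E(U')\le E(U)+T+o(1).
\end{equation}

\emph{Step 3: balance of forces.}
Let $F_0(U)=m\otimes m/\rho+p(\rho)\Id$, so that $\dv F(U)=\dv F_0(U)-\kappa\rho\nabla\Delta\rho$. Since $U'$ is bounded and $\alpha>1$, there is
a constant $M$, independent of $a$, with $M\Id-F_0(U')\ge\frac{c_1}2(\rho')^{-\alpha}\Id$. Let $\omega(y)\in[0,1]$ be a smooth cutoff, equal to one
within distance $2a$ of the points $y_j$ and to zero beyond distance $3a$, with $|\nabla\omega|\le C/a$. Put
\[
 G_1=\omega\big(M\Id-F_0(U')\big).
\]
By \eqref{eq:mu}, \eqref{eq:low} and \eqref{eq:up}, for small $a$,
\begin{equation}\label{eq:G1}
 G_1\ge\Pi\,\vartheta(x_1)\vartheta(x_2)\Id,\qquad\int\tr G_1\le d\,T+o(1).
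\end{equation}
The field $F_0(U')-F_0(U)+G_1$ equals $(1-\omega)F_0(U')+M\omega\Id-F_0(U)$. In the three regions of \eqref{eq:low} its gradient is
bounded by $C$, $Cq^{-\alpha-1}/|y|$ and $Cq/|y|$, respectively. So its divergence tends to zero in $L^1$.

For the capillary force, note that
\[
 \Delta\rho'=\Delta\rho+qA\beta-g\Delta_zA-A(\Delta_yg+q\beta),
\]
where $\Delta_yg+q\beta=O(q)$ in $C^1$. Let $\varrho=\rho(t,0,z)-Ag$. For $r=|y|\le2a$ this function is radial, positive and non-decreasing
in $r$, and $|\rho'-\varrho|\le Ca$. By \eqref{eq:g} and the bounds on $\beta$,
\[
 \rho'\nabla\Delta\rho'-\rho\nabla\Delta\rho=qA\varrho\,\nabla_y\beta+O(q)\qquad\text{in }L^1 .
\]
The leading term is balanced by a positive transverse pressure. Indeed,
\[
 P=\kappa qA\Big(\varrho\beta+\int_r^\infty\beta\,\del_r\varrho\;dr\Big)
\]
satisfies $\nabla_yP=\kappa qA\varrho\nabla_y\beta$ and $0\le P\le Cqa^{-2}$, and it vanishes for $r\ge2a$. Let $G_2$ be the sum over all tubes of
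$P\,(\ee_1\otimes\ee_1+\ee_2\otimes\ee_2)$. Then $G_2\ge0$ and $\int\tr G_2=O(q)$.

Finally, $\del_t(m'-m)$ is $O(q)$ and has mean zero. Therefore
\[
 f=\del_t(m'-m)+\dv\big(F(U')-F(U)+G_1+G_2\big)
\]
has mean zero and tends to zero in $L^1$. Lemma \ref{lem:psd} provides $G_3\ge0$ with $\dv G_3=-f$ and $\int\tr G_3\to0$.
The field $G=G_0+G_1+G_2+G_3$ satisfies \eqref{eq:fil} and $G\ge\Pi\,\ee_3\otimes\ee_3$. Taking $\lambda$ large and then $a$ small, we obtain
\eqref{eq:filE} from \eqref{eq:G0} and \eqref{eq:T}--\eqref{eq:G1}. Outside $\supp\chi$ we have $U'=U$, $\Pi=0$ and $\dv G=0$. So we may
multiply $G$ by a cutoff in time equal to one on $\supp\chi$.
\end{proof}

\section{From approximate solutions to weak solutions}\label{sec:ci}

We now give a criterion for the existence of weak solutions with a prescribed energy $\cE(t)$. Call $(U,R)$ a \emph{subsolution
with energy $\cE$} if $U$ is smooth on $(0,\infty)\times\rT^d$ with $\rho>0$, $R$ is continuous, symmetric and positive definite,
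\eqref{eq:app} holds in distributions, and
\[
 E(U(t))+\frac12\int\tr R(t)=\cE(t)\qquad\text{for all }t>0 .
\]
The next lemma is a form of the perturbation property of \cite{DLS10}. As in \cite{DW26}, the waves follow the largest eigenvalue
of $R$. We include the proof because we need the gain at every time.

\begin{lemma}\label{lem:ci}
There is $c_d\in(0,1)$ such that the following holds. Let $(U,R)$ be a subsolution with energy $\cE$, $J\subset(0,\infty)$ a compact interval
and $\eps>0$. Then there is a subsolution $((\rho,m+w),R')$ with energy $\cE$ such that $w$ has compact support in time,
$\sup_t\|w\|_*\le\eps$, and
\[
 \int\frac{|w|^2}\rho\le\int\tr R,\qquad\int\tr R'\le(1-c_d)\int\tr R\qquad\text{for all }t\in J .
\]
\end{lemma}

\begin{proof}
Let $J'\subset(0,\infty)$ be a compact neighborhood of $J$, and $N_0=2^{d+1}$. Take smooth functions $\chi_1,\chi_2,\dots$, finite in number, with
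supports of diameter at most $\varsigma$ in $J'\times\rT^d$ and with at most $N_0$ of them nonzero at any point. We require $\sum\chi_j^2\le1$,
with equality on $J\times\rT^d$. Let $\rho_j,u_j,R_j$ be the values of $\rho$, $u=m/\rho$ and $R$ at a point of $\supp\chi_j$. Let $\xi_j$ be an
eigenvector of $R_j$ for its largest eigenvalue $r_j$, with $|\xi_j|^2=\rho_jr_j/(4N_0)$, and let $n_j\perp\xi_j$ be a unit vector. For small $\varsigma$,
\begin{equation}\label{eq:xi}
 \frac{\xi_j\otimes\xi_j}\rho\le\frac R{2N_0},\qquad\frac{|\xi_j|^2}\rho\ge\frac{\tr R}{8dN_0}\qquad\text{on }\supp\chi_j .
\end{equation}
In local coordinates put $\phi_j=j\lambda\,n_j\cdot(x-u_jt)$ and $w=\sum w_j$, where
\[
 w_j=\dv\Big[\frac{\chi_j\sin\phi_j}{j\lambda}(\xi_j\otimes n_j-n_j\otimes\xi_j)\Big]=\chi_j\xi_j\cos\phi_j+O(\lambda^{-1}).
\]
Each $w_j$ is divergence free with mean zero, and $\|w\|_*=O(\lambda^{-1})$. Since $(\del_t+u_j\cdot\nabla)\phi_j=0$, the field
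$f=\sum(\del_t+u_j\cdot\nabla)w_j$ is the divergence of a matrix that is $O(\lambda^{-1/2})$ in $C^{1/2}$. By the Schauder estimates,
$\cR f\to0$ uniformly as $\lambda\to\infty$. The pair $(\rho,m+w)$ solves \eqref{eq:app} with
\[
 R'=R-\frac{w\otimes w}\rho-\sum_j\big[(u-u_j)\otimes w_j+w_j\otimes(u-u_j)\big]-\cR f .
\]
As $w_j$ and $\cR f$ have mean zero, $\int\tr R'=\int(\tr R-|w|^2/\rho-2u\cdot w)$. Thus the energy $\cE$ is unchanged.

By \eqref{eq:xi} and the Cauchy-Schwarz inequality, $w\otimes w/\rho\le R/2+O(\lambda^{-1})$. The sum in $R'$ is at most
$C\varsigma+O(\lambda^{-1})$, with $C$ independent of $\varsigma$. Choosing $\varsigma$ small and then $\lambda$ large, we get $R'\ge R/4$ and the
first estimate. The wave vectors $j\lambda n_j$ have different lengths. Hence, uniformly on $J$, $\int u\cdot w\to0$ and
\[
 \int\frac{|w|^2}\rho\longrightarrow\frac12\sum_j\int\frac{\chi_j^2|\xi_j|^2}\rho\ge\frac1{16dN_0}\int\tr R .
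\]
This gives the second estimate with $c_d=1/(32dN_0)$.
\end{proof}

Let $U_0$ be a state, $E_0=E(U_0)$ and $\bar K=|E_0|+2$. The states $W^n=\cA_{1/n,1/n}U_0\in\cP$ have the mass and momentum of $U_0$.
By Lemmas \ref{lem:avg} and \ref{lem:states}, they converge strongly to $U_0$. Let $(t_j)_{j\in\rZ}$ decrease from $\infty$ to $0$ with
$0<t_j-t_{j+1}\le1$, and put $I_j=[t_{j+1},t_j]$. Let $(K_j,\delta_j,v_j)$ be parameters as in section \ref{sec:avg}, with $K_j\ge\bar K$ and
$\sum_jC_{K_j}v_j\le1$, where $C_K$ is the constant of Proposition \ref{prop:flow}.

For large $n$, start from $W^n$ at time $t_{n+1}$ and follow a $(K_j,\delta_j,v_j)$-flow on $I_j$, successively for $j=n,n-1,\dots$.
We call the resulting sequence $(U^n,R^n)$ a \emph{chain} for $U_0$. By Proposition \ref{prop:flow}(i) it is well defined and stays in $X_{\bar K}$.
By \eqref{eq:lip},
\begin{equation}\label{eq:chain}
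 \|U^n(t)-U_0\|_*\le C_{\bar K}\,t+\|W^n-U_0\|_* .
\end{equation}
Set $C_*=d(C_1+1)$, with $C_1$ from Proposition \ref{prop:fil}.

\begin{proposition}\label{prop:crit}
Let $\cE\in C([0,\infty))$ with $\cE(0)=E_0$. Suppose that some chain for $U_0$ satisfies
\begin{equation}\label{eq:crit}
 \limsup_{n\to\infty}\ \sup_{t\in I_j}\big(E(U^n(t))-\cE(t)\big)<-C_*\delta_j\qquad\text{for every }j\in\rZ .
\end{equation}
Then there are infinitely many global weak solutions with datum $U_0$ and $E(U(t))=\cE(t)$ for all $t\ge0$. Their density is smooth and
positive for $t>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: gluing.}
Let $(U,R)$ and $(\tilde U,\tilde R)$ be approximate solutions on a compact interval $J$ with the same mass and momentum, and let
$\chi\in C^\infty(J;[0,1])$. Put
\begin{align*}
 \hat U&=\chi U+(1-\chi)\tilde U-\big(0,\ \chi'\nabla\Delta^{-1}(\rho-\tilde\rho)\big),\\
 f&=\chi'(m-\tilde m)+\chi'\nabla\Delta^{-1}\dv(m-\tilde m)-\chi''\nabla\Delta^{-1}(\rho-\tilde\rho),\\
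 \hat R&=\chi\big(F(U)+R\big)+(1-\chi)\big(F(\tilde U)+\tilde R\big)-F(\hat U)-\cR f .
\end{align*}
Then $(\hat U,\hat R)$ is an approximate solution. Suppose that $\chi$ is fixed and that $U,\tilde U$ tend, in every $C(J;C^k)$, to a common limit with
positive density. Then $\hat U$ tends to the same limit, and $\hat R-\chi R-(1-\chi)\tilde R\to0$ uniformly.

By Proposition \ref{prop:flow}(iii) and a diagonal argument, a subsequence of $U^n$ converges in this sense on an interval $J_j\subset I_j$,
for every $j$. Choose indices $n_j>j$ in the subsequence. Use $U^{n_j}$ between $J_{j+1}$ and $J_j$, and glue $U^{n_j}$ to $U^{n_{j-1}}$ on $J_j$.
If each $n_j$ is large enough, \eqref{eq:crit} and \eqref{eq:chain} show that the resulting approximate solution on $(0,\infty)$ satisfies
\begin{equation}\label{eq:margin}
 E(U(t))+C_*\|R(t)\|_1<\cE(t),\qquad\lim_{t\to0}\|U(t)-U_0\|_*=0,
\end{equation}
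where the inequality holds with a locally uniform margin.

Near each junction, glue $U$ to its mollification in time, with $\chi$ chosen so that only the mollification is used close to the junction.
The error of the mollification is the mollified $R$ plus a term tending uniformly to zero. So we may assume that $U$ and $R$ are smooth and still
satisfy \eqref{eq:margin}.

\emph{Step 2: making the error positive.}
Choose a smooth $\Pi>|R|$ with $E(U)+C_*\|\Pi\|_1<\cE$ for $t>0$. Split $\Pi$ by a partition of unity in time, subordinate to a locally finite
cover of $(0,\infty)$ by relatively compact intervals. Apply Proposition \ref{prop:fil} successively to each piece and each direction $i=1,\dots,d$, with
sufficiently small tolerances. Every compact time interval is modified finitely many times. We obtain a smooth $\bar U$ and a continuous
$G\ge\Pi\Id$ such that $(\bar U,R+G)$ solves \eqref{eq:app}, $\|\bar U(t)-U_0\|_*\to0$ as $t\to0$, and
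\[
 R+G>0,\qquad E(\bar U)+\frac12\int\tr(R+G)<\cE .
\]
Adding $b(t)\Id$ to $R+G$, for a suitable continuous $b>0$, gives a subsolution with energy $\cE$.

\emph{Step 3: removing the error.}
Fix $\eps>0$. Apply Lemma \ref{lem:ci} repeatedly, using $J=[1/(k+1),k+1]$ and tolerance $2^{-k}\eps$ at the $k$-th step. On every compact subinterval of
$(0,\infty)$, the errors decay geometrically in $L^1$ and the increments $w$ decay geometrically in $L^2$, uniformly in time. So the momenta converge
in $C_{loc}((0,\infty);L^2)$. The limit $U$ solves \eqref{eq:EK}, has the density of $\bar U$, and satisfies $E(U(t))=\cE(t)$ for $t>0$.

Each increment vanishes near $t=0$, so $\|U(t)-U_0\|_*\to0$ as $t\to0$. Since $\cE(t)\to E_0$, Lemma \ref{lem:states} gives strong continuity at $t=0$.
Finally, $E(U(1))>E(\bar U(1))$ implies $0<\|U(1)-\bar U(1)\|_*\le\eps$. Letting $\eps\to0$ produces infinitely many distinct solutions.
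\end{proof}

\section{Weak solutions for arbitrary data}\label{sec:all}

For a general datum we verify \eqref{eq:crit} by allowing the energy to rise slightly. Call $U_0$ \emph{static} if $m_0=\rho_0b$ for a constant
vector $b$ and $\dv S(\rho_0)=0$. In that case $U_0(x-bt)$ is a global conservative weak solution. We consider two hypotheses:
\begin{align}
 &\inf_{t\ge\tau}\cE(t)>E_0\quad\text{for every }\tau>0;\tag{A1}\label{A1}\\
 &U_0\text{ is not static},\quad\cE\ge E_0\text{ on }[0,\infty),\quad\cE>E_0\text{ on some interval }(0,\tau).\tag{A2}\label{A2}
\end{align}

\begin{theorem}\label{thm:all}
Let $d\ge3$ and let $h$ satisfy \eqref{eq:h}. Let $U_0$ be any state, and let $\cE\in C([0,\infty))$ with $\cE(0)=E_0$ satisfy \eqref{A1} or \eqref{A2}.
Then there are infinitely many global weak solutions with datum $U_0$ and $E(U(t))=\cE(t)$ for all $t\ge0$, whose density is smooth and positive for $t>0$.

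In particular, for every state $U_0$ and every $\eps>0$ there is a global weak solution with $E_0\le E(U(t))\le E_0+\eps$ for all $t$, and
$E(U(t))=E_0$ for all $t\ge\eps$.
\end{theorem}

\begin{proof}
We take $K_j=\bar K$ and write $C$ for the constant in Proposition \ref{prop:flow}. Given $t_1\in(0,1]$, put $t_j=2^{1-j}t_1$ for $j\ge1$ and
$t_j=t_1+1-j$ for $j\le0$.

Assume \eqref{A1}, and take $t_1=1$. The numbers $\beta_j=\min\{1,\inf_{t\ge t_{j+1}}\cE(t)-E_0\}$ are positive and non-increasing in $j$. Choose
$\delta_j=\beta_j/(4C_*)$, and $v_j$ with $Cv_j\le2^{-|j|-3}\beta_j$. By Proposition \ref{prop:flow}(i),
\begin{equation}\label{eq:acc}
 E(U^n(t))\le E(W^n)+\sum_{i\ge j}Cv_i\le E(W^n)+\tfrac38\beta_j\qquad\text{on }I_j ,
\end{equation}
which gives \eqref{eq:crit}.

Assume \eqref{A2}. A Galilean transformation changes the energy by a constant, so we may suppose $\int m_0=0$. We claim that there are
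$\eps_0\in(0,1]$, $t_1<\min(\tau,1)$ and $b>0$ such that every chain with $\delta_j\le\eps_0$ and $E(U^n)\le E_0+\eps_0$ satisfies
\begin{equation}\label{eq:move}
 \|m^n(t)\|_1\ge b\qquad\text{for }t\in[t_1/2,t_1]\text{ and large }n .
\end{equation}
If $m_0\ne0$, this follows from \eqref{eq:chain}. If $m_0=0$, then $\dv F(U_0)\ne0$, and there is a smooth $\varphi$ for which the pairing of $F(U_0)$
with $\nabla\varphi$ equals $3$. By Lemma \ref{lem:states}, for small $\eps_0$ the pairing of $F(U)$ with $\nabla\varphi$ is at least $2$ whenever
$\|U-U_0\|_*\le\eps_0$ and $E(U)\le E_0+\eps_0$. We may also assume $\eps_0\|\nabla\varphi\|_\infty\le1$. For small $t_1$ and large $n$ we then have
$\frac d{dt}\int m^n\cdot\varphi\ge1$ on $[t_{n+1},t_1]$, and \eqref{eq:move} follows.

For $j\ge1$ let $\beta_j=\min\{\eps_0,\min_{[t_{j+1},t_1]}\cE-E_0\}$ and $\delta_j=\beta_j/(4C_*)$. Put $g=\min\{\eps_0,\delta_1bt_1/(2C)\}$.
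For $j\le0$ let $\beta_j=g$ and $\delta_j=g/(4C_*)$. Choose $v_j$ with $C\delta_j^{-2}v_j\le2^{-|j|-3}\min(\beta_j,g)$. Then \eqref{eq:acc} holds for
$j\ge1$, and $E(U^n)\le E_0+\eps_0$ for large $n$. Proposition \ref{prop:flow}(ii) on $I_1$ and \eqref{eq:move} give
$E(U^n(t))\le E(W^n)-\frac58g$ for $t\ge t_1$. So \eqref{eq:crit} holds for every $j$.

In both cases Proposition \ref{prop:crit} applies. The last statement is clear for static data, and follows from \eqref{A2} for all others.
\end{proof}

\section{Conservative solutions for almost all data}\label{sec:ae}

To reach $\cE\equiv E_0$, we must show that a chain loses the high-frequency energy of the datum. The danger is that this energy returns
instantly to low frequencies. The following commutator estimate excludes that; see \cite{DGST18} for related estimates under Besov regularity.
Only the symmetric gradient is controlled, so we approximate $u$ locally by rigid motions instead of constants.

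\begin{lemma}\label{lem:flux}
Let $V=(\rho,m):[0,1]\to X_K$ be continuous for $\|\cdot\|_*$, with $\del_t\rho+\dv m=0$. Assume that for all $s<t$ and all smooth $\varphi$,
\begin{equation}\label{eq:mom}
 \Big|\int(m(t)-m(s))\cdot\varphi+\frac\kappa2\int_s^t\!\!\int\rho^2\,\Delta\dv\varphi\Big|\le C(t-s)\|D\varphi\|_\infty .
\end{equation}
Assume that for a.e.\ $t$ we have $m(t)=\rho(t)u(t)$, with $u(t)$ continuous and $\|Du(t)\|_\infty\le L(t)$, where $L\in L^1(0,1)$.
If $\rho(0)$ and $1/\rho(0)$ are bounded, then $E(V(t))\to E(V(0))$ as $t\to0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $V$, but not on $t$ or on the scale $\ell$ introduced below.

\emph{Step 1: the density.}
By \eqref{eq:mean}, $\del_t\rho=-u\cdot\nabla\rho-\rho\dv u$ lies in $L^1(0,1;L^2)$, so the chain rule applies. With
$b(t)=\|\rho(0)\|_\infty\exp(d\int_0^tL)$ we find
\[
 \frac d{dt}\int(\rho-b)_+=-\int_{\{\rho>b\}}(b'+b\dv u)\le0 .
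\]
So $\rho$ is bounded above, and in the same way it is bounded below. Moreover $|\frac d{dt}\int h(\rho)|=|\int p(\rho)\dv u|\le CL$.

\emph{Step 2: a coarse energy.}
We regard functions on $\rT^d$ as periodic functions on $\rR^d$. Let $\phi\ge0$ be a standard radial mollifier supported in the ball of radius
$\ell\le1$, and let $B_x$ be the ball of radius $\ell$ about $x$. Define
\[
 k(x)=\max_{w\in\mathcal G}\int_{\rR^d}\phi(x-y)\Big(m\cdot w-\frac12\rho|w|^2\Big)(y)\,dy,\qquad
 \mathcal F_\ell=\int k+\frac\kappa2\int|\nabla\phi*\rho|^2,
\]
and let $w_x$ be the maximizer. Since $|\phi*m|^2/(2\phi*\rho)\le k\le\phi*(|m|^2/2\rho)$, we have
$\mathcal F_\ell(t)\to E(V(t))-\int h(\rho(t))$ for every $t$ as $\ell\to0$. It therefore suffices to prove $|\mathcal F_\ell'|\le CL$ for a.e.\ $t$,
once $\mathcal F_\ell$ is known to be Lipschitz.

The map $V$ is Lipschitz into the Hilbert space $H^{-d-4}$, hence differentiable a.e. The value $k(x)$ is a smooth function of finitely many local moments of $V$.
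So $\mathcal F_\ell$ is Lipschitz, and with $Z=\phi*\phi$,
\begin{equation}\label{eq:Fprime}
 \mathcal F_\ell'=(\del_tm,\varphi)-\int m\cdot\nabla\psi-\kappa\int m\cdot\nabla\Delta Z*\rho .
\end{equation}
Here the first term is a duality pairing, and
\[
 \varphi(y)=\int_{\rR^d}\phi(x-y)w_x(y)\,dx,\qquad\psi(y)=\frac12\int_{\rR^d}\phi(x-y)|w_x(y)|^2\,dx .
\]

\emph{Step 3: first-order terms.}
The field $w_x$ is the orthogonal projection of $u$ onto $\mathcal G$ for the weight $\phi(x-y)\rho(y)$. By Step 1, the equivalence of norms on
$\mathcal G$, and \eqref{eq:korn},
\begin{equation}\label{eq:wx}
 \|w_x\|_{L^\infty(B_x)}+\ell|\nabla w_x|\le C\sqrt{k(x)},\qquad\|u-w_x\|_{L^\infty(B_x)}\le C\ell L .
\end{equation}
We have $Dw_x=0$ and $\int\nabla\phi=0$. So $D\varphi(y)$ is the symmetric part of $\int\nabla_y\phi(x-y)\otimes(w_x(y)-u(y))\,dx$, and
$\|D\varphi\|_\infty\le CL$. Similarly, since $\nabla w_x$ is skew,
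\[
 u\cdot\nabla\psi=\int_{\rR^d}\Big[\tfrac12\,u\cdot\nabla_y\phi(x-y)\,\big(|w_x|^2-|u|^2\big)+\phi(x-y)\,(w_x-u)\cdot(\nabla w_x)u\Big]dx .
\]
By \eqref{eq:wx}, $|\int m\cdot\nabla\psi|\le CL\int(|u|^2+k)\le CL$. In view of \eqref{eq:mom} and \eqref{eq:Fprime}, it remains to bound
\begin{equation}\label{eq:top}
 -\frac12\int\rho^2\Delta\dv\varphi-\int\rho u\cdot\nabla\Delta Z*\rho .
\end{equation}

\emph{Step 4: third-order terms.}
Let $w_x^0$ be the projection of $u$ onto $\mathcal G$ for the weight $\phi(x-y)$, and define $\varphi^0$ from $w_x^0$ as above. Again
$|u-w_x^0|\le C\ell L$ on $B_x$. If $\rho_x$ is the mean of $\rho$ on $B_x$, then for all $w\in\mathcal G$,
\[
 \int_{\rR^d}\phi(x-y)\rho\,(w_x-w_x^0)\cdot w\,dy=\int_{\rR^d}\phi(x-y)(\rho-\rho_x)(u-w_x^0)\cdot w\,dy .
\]
Taking $w=w_x-w_x^0$ and using Poincar\'e's inequality, we get $\|w_x-w_x^0\|_{L^\infty(B_x)}\le C\ell^{2-d}L\int_{B_x}|\nabla\rho|$.
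Hence $\|\nabla^2(\varphi-\varphi^0)\|_2\le CL\|\nabla\rho\|_2$. After one integration by parts, replacing $\varphi$ by $\varphi^0$ changes
\eqref{eq:top} by at most $CL$.

Since $\phi$ is radial, $w_x^0(y)=(\phi*u)(x)+\Omega_x(y-x)$ with $\Omega_x$ skew, and $\phi(x-y)\Omega_x(y-x)$ is divergence free in $y$.
Thus $\dv\varphi^0=Z*\dv u$. The kernel $\nabla\Delta Z$ is odd, so with $\varphi^0$ in place of $\varphi$ the expression \eqref{eq:top} equals
\begin{multline*}
 \frac12\int\!\!\int_{\rR^d}u(x)\cdot\nabla\Delta Z(x-y)\big(\rho(y)^2-2\rho(x)\rho(y)\big)\,dy\,dx\\
 =\frac14\int\!\!\int_{\rR^d}\big(u(x)-u(y)\big)\cdot\nabla\Delta Z(x-y)\,\big(\rho(x)-\rho(y)\big)^2\,dy\,dx .
\end{multline*}
The vector $\nabla\Delta Z(x-y)$ is parallel to $x-y$, and $|(u(x)-u(y))\cdot(x-y)|\le L|x-y|^2$. So the last integral is bounded by
$L\|\nabla\rho\|_2^2\int_{\rR^d}|y|^3|\nabla\Delta Z|\,dy\le CL$.
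\end{proof}

As a consequence, the energy of a flow drops at once to that of the weak limit of its data, up to a small error.

\begin{lemma}\label{lem:drop}
Let $U^n$ be $(K,\delta,v)$-flows with $\|U^n(0)-W\|_*\to0$, where the density of $W$ is bounded above and below. Then for every $\tau\in(0,1]$,
\[
 \limsup_{n\to\infty}\ \sup_{t\in[\tau,1]}E(U^n(t))\le E(W)+C_K\delta .
\]
\end{lemma}

\begin{proof}
It suffices to prove this along a further subsequence of any given subsequence. So we may assume that the number of legs is constant and that their
starting times converge. Consider the last leg whose starting time $s_n$ tends to zero. Its duration is at least some $\tau'>0$, and
$W_n=U^n(s_n)\to W$ by \eqref{eq:lip}. We may assume that $E(W_n)$ converges. By Proposition \ref{prop:flow}(i), it is enough to show that
$\lim E(W_n)\le E(W)+C_K\delta$.

If the degrees of $W_n$ are bounded along a subsequence, then $\lim E(W_n)=E(W)$. Otherwise they tend to infinity. Let $V_n=(\rho_n,\rho_nu_n)$ be the
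Galerkin solutions underlying these legs. Their orders tend to infinity, they stay in $X_{K+2}$, and $V_n(0)\to W$ by \eqref{eq:deconv}. By \eqref{eq:gal},
each Fourier coefficient of $V_n$ is Lipschitz in time, uniformly for large $n$. So a subsequence converges to some $V$ in $C([0,1];H^{-d-4})$.

The stresses $Q(V_n)-\Sigma_n$ are symmetric and bounded in $L^1$, and $\rho_n(t)\to\rho(t)$ in $L^2$. Hence $V$ satisfies the continuity equation and
\eqref{eq:mom}. By \eqref{eq:galE} and Fatou's lemma, $L(t)=\liminf\|Du_n(t)\|_\infty$ is integrable. Whenever $L(t)<\infty$, \eqref{eq:korn} and
\eqref{eq:mean} give a subsequence of $u_n(t)$ converging uniformly to a field $u(t)$ with $m(t)=\rho(t)u(t)$ and $\|Du(t)\|_\infty\le L(t)$.
Lemma \ref{lem:flux} now shows that $E(V(t))\to E(W)$ as $t\to0$.

We may assume that the initial scales $\ell_0$ of the legs converge to some $\ell_*\in[0,v]$. For $0<t<\tau'$, the states $U^n(s_n+t)$ have bounded degree
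and converge to $\cA_{\ell_*+vt,v}V(t)\in\cP$. By the stopping rule and Lemma \ref{lem:avg},
\[
 \lim E(W_n)-\theta\le\lim E(U^n(s_n+t))=E\big(\cA_{\ell_*+vt,v}V(t)\big)\le E(V(t))+C_Kv .
\]
We let $t\to0$ and recall that $v\le\theta\le\delta$.
\end{proof}

We can now prove the main result. It concerns data $U_0=(\rho_0,\rho_0u_0)$ satisfying
\begin{align}
 &\rho_0\in H^1,\qquad\rho_0,\ 1/\rho_0\in L^\infty,\qquad u_0\in L^2;\tag{B1}\label{B1}\\
 &\big\|(1-P_{\lambda_j})(\nabla\rho_0,u_0)\big\|_2\ge4^{-j}\qquad\text{for all sufficiently large }j.\tag{B2}\label{B2}
\end{align}

\begin{theorem}\label{thm:rough}
Let $d\ge3$ and let $h$ satisfy \eqref{eq:h}. There are integers $0<\lambda_1<\lambda_2<\cdots$, depending only on $d,\kappa,h$, with the following property.
For every datum satisfying \eqref{B1} and \eqref{B2}, there is a continuous, strictly decreasing function $\cE_-$ on $[0,\infty)$ with $\cE_-(0)=E_0$, such that
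every continuous $\cE\ge\cE_-$ with $\cE(0)=E_0$ is the energy of infinitely many global weak solutions with this datum. Their density is smooth and positive for $t>0$.

In particular, the datum has infinitely many global conservative weak solutions, and infinitely many with strictly decreasing energy.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of the frequencies.}
For $j\ge1$ let $g_j=\frac14\min(\kappa,1/j)\,16^{-j}$. Let $\hat C_j$ be the larger of the constants in Proposition \ref{prop:flow} and Lemma \ref{lem:drop}
for $K=j$. Fix parameters $(j,\delta_j,v_j)$ with
\begin{equation}\label{eq:par}
 (\hat C_j+C_*)\delta_j\le g_{j+1}/4 .
\end{equation}
We claim that for each $j$ and $\tau\in(0,1]$ there are an integer $\lambda$ and an $\eps>0$ such that the following holds. If $U_0\in X_j$ satisfies
\begin{equation}\label{eq:class}
 1/j\le\rho_0\le j,\qquad\|(1-P_\lambda)(\nabla\rho_0,u_0)\|_2\ge4^{-j},
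\end{equation}
then every $(j,\delta_j,v_j)$-flow $U$ with $\|U(0)-U_0\|_*\le\eps$ satisfies
\begin{equation}\label{eq:gain}
 E(U(t))\le E(U_0)-g_j\qquad\text{for }t\in[\tau,1].
\end{equation}

Otherwise there are data $U_0^n$ and flows $U^n$ violating this with $\lambda=n$ and $\eps=1/n$. Along a subsequence, $U_0^n$ and $U^n(0)$ converge to a state
$W=(\rho,\rho u)$ with $1/j\le\rho\le j$. Moreover $\rho_0^n\to\rho$ a.e., and $(\nabla\rho_0^n,u_0^n)\rightharpoonup(\nabla\rho,u)$ in $L^2$. By \eqref{eq:class},
\[
 E(U_0^n)-E(W)=\frac12\int\Big(\rho_0^n|u_0^n-u|^2+\kappa|\nabla\rho_0^n-\nabla\rho|^2\Big)+o(1)\ge2g_j-o(1).
\]
Lemma \ref{lem:drop} and \eqref{eq:par} then give \eqref{eq:gain} for large $n$. This contradiction proves the claim.

The claim remains true if $\lambda$ is increased. Set $t_1=1$ and $\lambda_0=0$. Given $t_j$, apply the claim with $\tau=t_j/2$ to obtain $\lambda_j>\lambda_{j-1}$
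and $\eps_j$, and set $t_{j+1}=\min(t_j/2,\eps_j/j)$. None of these choices depends on the datum.

\emph{Step 2: the chain.}
Let $U_0$ satisfy \eqref{B1} and \eqref{B2}. Choose an integer $J\ge\max(\bar K,2C_{\bar K})$, with $C_{\bar K}$ from \eqref{eq:chain}, such that
\eqref{eq:class} holds with $\lambda=\lambda_j$ for all $j\ge J$. For $j\ge J$ we use the times and parameters of Step 1. For $j<J$ we take instead
$t_j=t_J+J-j$, $K_j=J$, $\delta_j=g_J/(4C_*)$, and $v_j$ with $\sum_{j<J}\hat C_Jv_j\le g_J/4$. These choices define a chain for $U_0$.

Fix $j\ge J$. By \eqref{eq:chain}, $\|U^n(t_{j+1})-U_0\|_*\le\eps_j$ for large $n$. The length of $I_j$ is at least $t_j/2$, so \eqref{eq:gain} gives
$E(U^n(t_j))\le E_0-g_j$ for large $n$. Proposition \ref{prop:flow}(i) and \eqref{eq:par} now yield, for each fixed $j$ and large $n$,
\[
 \sup_{t\in I_j}E(U^n(t))+C_*\delta_j\le
 \begin{cases}E_0-g_{j+1}/2,&j\ge J,\\E_0-g_J/2,&j<J.\end{cases}
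\]
Choose $\cE_-$ continuous and strictly decreasing, with $\cE_-(0)=E_0$, such that $\cE_-\ge E_0-g_J/4$ everywhere and $\cE_-\ge E_0-g_{j+1}/4$ on $I_j$ for $j\ge J$.
Then \eqref{eq:crit} holds for every $\cE\ge\cE_-$, and Proposition \ref{prop:crit} completes the proof.
\end{proof}

The frequencies $\lambda_j$ come from a compactness argument and are not explicit. Nevertheless, \eqref{B2} holds for almost all data.
Following \cite{HSY92}, a Borel subset of a Banach space is \emph{prevalent} if some compactly supported probability measure gives full measure
to all its translates. In finite dimensions this means that its complement is a Lebesgue null set.

\begin{theorem}\label{thm:ae}
Let $d\ge3$ and let $h$ satisfy \eqref{eq:h}. There is $z\in C(\rT^d;\rR^d)$, depending only on $d,\kappa,h$, with the following property.
If $(\rho_0,u_0)$ satisfies \eqref{B1}, then for all $s\in\rR$ outside a set of Hausdorff dimension zero, the datum $(\rho_0,\rho_0(u_0+sz))$ has
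infinitely many global conservative weak solutions.

Moreover, there is a prevalent set of velocities in $L^2(\rT^d;\rR^d)$, each of which gives infinitely many global conservative weak solutions
together with every density as in \eqref{B1}.
\end{theorem}

\begin{proof}
Let $z(x)=\sum_{j\ge1}2^{-j}\cos\big(2\pi(\lambda_j+1)x_1\big)\,\ee_2$. The Fourier coefficient of $(u_0+sz)\cdot\ee_2$ at $(\lambda_j+1)\ee_1$ equals
$a_j+2^{-j-1}s$, with $a_j$ independent of $s$. Its modulus is less than $4^{-j}$ only for $s$ in an interval of length at most $2^{2-j}$.
Since $\sum_j2^{-jr}<\infty$ for every $r>0$, the set of $s$ lying in infinitely many of these intervals has Hausdorff dimension zero.

For every other $s$, the velocity $u_0+sz$ belongs to the Borel set
\[
 \mathcal U=\big\{u\in L^2:\ \|(1-P_{\lambda_j})u\|_2\ge4^{-j}\text{ for all large }j\big\}.
\]
Each $u\in\mathcal U$ satisfies \eqref{B2} with any density, so Theorem \ref{thm:rough} applies. Lebesgue measure on the segment $\{sz:0\le s\le1\}$
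shows that $\mathcal U$ is prevalent.
\end{proof}

\begin{remark}[Sharpness]
A smooth shear flow with constant density is a global strong solution, and it is not static unless its velocity is constant. By weak-strong uniqueness
(Remark \ref{rem:ws}), it is the only dissipative solution with its datum. So the conclusions of Theorems \ref{thm:rough} and \ref{thm:ae} cannot hold
without an exceptional set, and the first part of Theorem \ref{thm:all} fails for $\cE\equiv E_0$. It remains open whether every exceptional datum
has at least one global dissipative weak solution.
\end{remark}

\end{document}
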